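\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\wkl}{\mathrm{WKL}_0}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\srt}{\mathrm{SRT}^2_2}
\newcommand{\rt}{\mathrm{RT}^2_2}
\newcommand{\coh}{\mathrm{COH}}
\newcommand{\low}{\mathrm{LOW}}
\newcommand{\bme}{\mathrm{BME}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\iso}{\mathrm{I}\Sigma_1}
\newcommand{\bso}{\mathrm{B}\Sigma_1}
\newcommand{\ist}{\mathrm{I}\Sigma_2}
\newcommand{\bst}{\mathrm{B}\Sigma_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
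\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\rst}{\mathbin{\upharpoonright}}
\newcommand{\ns}{\mathbin{\#}}
\DeclareMathOperator*{\bigns}{\#}
\DeclareMathOperator{\rk}{rk}

\title[Low solutions to stable Ramsey's theorem]{The first-order strength of low solutions to stable Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a countable model of $\bst$ expands to a model of stable Ramsey's theorem for pairs in which every set is low if and only if it fails $\ist$ and satisfies the well-foundedness of every standard ordinal below $\varepsilon_0$. Thus the bounded monotone enumeration scheme in the construction of Chong, Slaman, and Yang is necessary, and their saturation hypothesis is not. It follows that stable Ramsey's theorem for pairs together with ``every set is low'' has the same $\Pi_3$ consequences as Peano arithmetic. We also prove that, over $\bst$, the existence of a $\Delta_2$ set with no infinite low subset in it or in its complement is equivalent to the statement ``$\ist$ holds or $\omega^\omega$ is ill-founded.''
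\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\itshape So first she tasted a model of $\Sigma_2$ induction, and that was too strong for her. And then she tasted a model in which $\omega^\omega$ is ill-founded, and that was too weak for her \textup{(}after~\cite{Southey}\textup{)}.
\end{quote}

Low solutions have played an unusual role in the reverse mathematics of Ramsey's theorem. Cholak, Jockusch, and Slaman~\cite{CJS} split Ramsey's theorem for pairs ($\rt$) into its restriction to stable colorings ($\srt$) and the cohesive principle ($\coh$). Some recursive coloring of pairs has no infinite $\Delta_2$ homogeneous set~\cite{Jockusch}, so a model of $\srt$ consisting of low sets would separate $\srt$ from $\rt$. Downey, Hirschfeldt, Lempp, and Solomon~\cite{DHLS} ruled out such a model over the standard numbers by constructing a $\Delta_2$ set with no infinite low subset in it or in its complement. Chong, Slaman, and Yang~\cite{CSY} nevertheless found such a model over non-standard numbers, and in this way they obtained the separation. (Monin and Patey~\cite{MP} later separated the two principles over the standard numbers by other means.)

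The first-order part of the model in~\cite{CSY} is made to order. It is the union of a chain of models of Peano arithmetic under $\Sigma_1$-elementary end extension, its standard cut is $\Sigma_2$-definable, and it is saturated in the sense that every definable subset of the standard cut is coded. The first of these properties is used to verify a scheme called \emph{bounded monotone enumeration} ($\bme$). Kreuzer and Yokoyama~\cite{KY} showed that $\bme$ amounts to the well-foundedness of all standard ordinals below $\varepsilon_0$. This is far more than $\rt$ proves, as $\rt$ is $\Pi_3$-conservative over $\iso$ by a theorem of Patey and Yokoyama~\cite{PY}. Le Hou\'erou, Levy Patey, and Yokoyama~\cite{LPY} proved that $\rt$ can be added conservatively to $\bst + \bme$, but the sets that they add need not be low. Chong and Wong~\cite{CW} proved that when $\ist$ fails, the low sets are the only definable sets that preserve $\bst$, and they concluded that $\rt$ and $\coh$ then have instances with no definable solution preserving $\bst$. These results leave open the problem of determining over which models of arithmetic $\srt$ has low solutions, and with it the inductive strength of the theorem of Downey et al.

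We solve this problem. Our main result is that a countable model of $\bst$ expands to a model of $\rca + \srt$ in which every set is low if and only if it satisfies $\neg\ist + \bme$. So neither saturation nor the definability of the standard cut is needed, while all of $\bme$ is. Consequently $\srt$ and the statement ``every set is low,'' each of which is $\Pi_3$-conservative over $\iso$, together prove exactly the $\Pi_3$ theorems of Peano arithmetic. For a single coloring the threshold is $\omega^\omega$. Over $\bst$, the theorem of Downey et al.\ holds if and only if either $\ist$ holds or $\omega^\omega$ is ill-founded. It is therefore true in the strong models and in the weak models, and false in those between.

To build low solutions, we run a $\Delta_2$ construction along a $\Sigma_2$ cut and meet a block of requirements at each step, as is done in~\cite{CSY} and by Dorais, Hirst, and Shafer~\cite{DHS}. We follow both outcomes of every step at once, and at the end $\bst$ provides a finite string that lists successful outcomes. For the converse, we turn a descending sequence in $\omega^L$ into a stable coloring, every low homogeneous set for which yields a descending sequence whose terms have boundedly many summands.

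\section{Background}

We refer to H\'ajek and Pudl\'ak~\cite{HP} for fragments of first-order arithmetic and to Simpson~\cite{Simpson} for the systems $\rca$ and $\wkl$. Throughout, $M$ is a model of $\bst$. Numbers, strings, and indices of Turing functionals are elements of $M$ unless they are called standard. A subset of $M$ is \emph{finite} if it is coded in $M$ and \emph{infinite} if it is unbounded. The classes $\Sigma_n$, $\Pi_n$, and $\Delta_n$ allow number parameters, and set parameters are displayed, as in $\Sigma_1(X)$.

\subsection{Bounding and cuts}

The model $M$ satisfies $\iso$, its $\Sigma_2$ and $\Delta_2$ relations are closed under bounded quantification, and its bounded $\Delta_2$ sets are finite. In particular, induction and the least number principle hold for $\Delta_2$ relations. A \emph{proper cut} is a non-empty bounded initial segment of $M$ that is closed under successor. No proper cut is $\Delta_2$.

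A \emph{ladder} is a strictly increasing, cofinal sequence $(a_i : i \in I)$ that is indexed by a proper cut $I$ and has a $\Delta_2$ graph. For each $j \in I$, the sequence $(a_i : i \leq j)$ is finite, and $a_j \geq j$.

\begin{Lemma}\label{lem-ladder}
Suppose that $M \models \neg\ist$, and let $g \colon M \to M$ be $\Delta_2$. Then there is a ladder $(a_i : i \in I)$ with $a_{i+1} \geq g(a_i)$ for all $i \in I$.
\end{Lemma}

\begin{proof}
By a well-known observation of Friedman, there is a function $i \mapsto c_i$ with a $\Delta_2$ graph whose domain is a proper cut $J$ (see \cite[Lemma~2.2]{DHS}). Consider the recursion $a_0 = 0$, $a_{i+1} = \max\{g(a_i), a_i+1, c_{i+1}\}$. That a finite sequence obeys this recursion is a $\Delta_2$ property. Let $I$ be the set of $i$ for which some finite sequence $\la a_0, \dots, a_i \ra$ obeys it. Then $I \subseteq J$ is a proper cut. The sequences are increasing, so the search for one that ends in a given number is bounded, and the graph of $i \mapsto a_i$ is $\Delta_2$. If the $a_i$ were bounded, then $I$ would be $\Delta_2$ as well.
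\end{proof}

\subsection{Low sets}

A computation that has a string $\sigma$ in its oracle, such as $\Phi_e^\sigma(k)$ or $\Phi_e^{X \oplus \sigma}(k)$, is allowed at most $|\sigma|$ steps and only queries below $|\sigma|$. We identify sets with their characteristic functions, and we write $K$ for the halting set and $K_t$ for its stage $t$ approximation.

\begin{Definition}
A set $Z \subseteq M$ is \emph{low} if $Z \rst s$ is finite for every $s$ and the set $Z' = \{e : \exists s\, \Phi_e^{Z \rst s}(e)\da\}$ is $\Delta_2$.
\end{Definition}

\begin{Lemma}\label{lem-low}
Let $Z$ be low. Then every $\Sigma_1(Z)$ relation is $\Delta_2$, and every $\Sigma_2(Z)$ relation is $\Sigma_2$. The structure $(M, \Delta_1(Z))$ satisfies $\rca$ and $\bst(Z)$, all of its sets are low, and $K$ is not among them.
\end{Lemma}

\begin{proof}
The initial segments of $Z$ are finite, so every $\Sigma_1(Z)$ relation is many-one reducible to $Z'$ in the usual way. This gives the first sentence. Now $\iso(Z)$ follows from $\Delta_2$ induction, $\bst(Z)$ follows from $\bst$, and the jump of a $\Delta_1(Z)$ set is $\Sigma_1(Z)$ and hence $\Delta_2$. If $K$ were $\Delta_1(Z)$, then every $\Sigma_2$ set would be $\Sigma_1(Z)$ and hence $\Delta_2$, which fails by diagonalization.
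\end{proof}

By means of a universal $\Sigma_2$ formula, the statement ``every set is low'' is expressed by a single $\Pi^1_1$ sentence, which we call $\low$.

\subsection{Ordinals and well-foundedness}

An \emph{ordinal} is a notation in Cantor normal form for an ordinal below $\varepsilon_0$ in the sense of $M$ (see \cite[Section~II.3]{HP}). The order and the arithmetic operations are primitive recursive, and $\iso$ proves their elementary properties. Let $\omega_0 = 1$ and $\omega_{n+1} = \omega^{\omega_n}$. We write $\ns$ for the natural sum. It is strictly increasing in each argument, and the natural sum of a finite sequence of ordinals below $\omega^\alpha$ is below $\omega^\alpha$.

For a low set $X$, let $\wf^X(\alpha)$ state that there is no strictly descending $\Delta_1(X)$ sequence $(\beta_t : t \in M)$ of ordinals below $\alpha$. Let $\bme^X$ be the scheme consisting of $\wf^X(\omega_n)$ for all standard $n$. We omit $X$ when $X = \emptyset$. The name is justified by the following theorem, and we do not need the original definition.

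\begin{Theorem}[Kreuzer and Yokoyama~\cite{KY}]\label{thm-KY}
Over $\iso$, the bounded monotone enumeration scheme of~\cite{CSY} is equivalent to $\{\wf(\omega_n) : n \text{ standard}\}$. It proves every $\Pi_3$ theorem of $\pa$.
\end{Theorem}

In a second-order structure, a linear order is \emph{well-founded} if no set of the structure is an infinite descending sequence in it. For a linear order $L$, let $\omega^L$ be the set of finite non-increasing sequences from $L$, ordered lexicographically so that proper initial segments are smaller. Let $\omega^L_r$ be the suborder consisting of the sequences of length at most $r$. If $L$ consists of the ordinals below $\alpha$, then Cantor normal form identifies $\omega^L$ with the ordinals below $\omega^\alpha$.

\subsection{Stable Ramsey's theorem in the formal setting}

A coloring $f \colon [M]^2 \to 2$ is \emph{stable} if $\lim_t f(y,t)$ exists for every $y$. The principle $\srt$ states that every stable coloring has an infinite homogeneous set. It implies $\bst$ over $\rca$~\cite{CJS}. We use the familiar passage from limits to homogeneous sets in the following form.

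\begin{Lemma}[see~\cite{CJS}]\label{lem-limit}
Let $Z$ be low, let $f \in \Delta_1(Z)$ be stable, and let $A_v = \{y : \lim_t f(y,t) = v\}$ for $v < 2$. Then $A_0$ and $A_1$ are $\Delta_2$. If some $A_v$ has an infinite subset $G \in \Delta_1(Z)$, then $f$ has an infinite homogeneous set in $\Delta_1(Z)$.
\end{Lemma}

\begin{proof}
The sets $A_0$ and $A_1$ are complementary and $\Sigma_2(Z)$, hence $\Delta_2$. By $\bst(Z)$, for every finite $F \subseteq G$ there is a $t \in G$ above $F$ with $f(y,t) = v$ for all $y \in F$. Repeatedly adding the least such $t$ produces the homogeneous set.
\end{proof}

Our main results are the following.
\begin{itemize}
\item Theorem~\ref{thm-main}: A countable $M$ expands to a model of $\rca + \srt + \low$ if and only if $M \models \neg\ist + \bme$.
\item Theorem~\ref{thm-single}: Every $\Delta_2$ subset of $M$ has an infinite low subset in it or in its complement if and only if $M \models \neg\ist + \wf(\omega^\omega)$.
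\end{itemize}

\section{Two facts about ranked enumerations}

This section contains the only uses of well-foundedness in our construction. The first lemma is an ordinal version of the argument by which Kreuzer and Yokoyama~\cite{KY} derive the finiteness of bounded monotone enumerations from $\wf(\omega^\omega)$. The second lemma locates the resulting finite sets between consecutive rungs of a ladder. Fix a low set $X$.

\begin{Definition}
Let $\alpha$ be an ordinal. An \emph{$\alpha$-system} consists of
\begin{itemize}
\item a $\Delta_1(X)$ sequence $B_0 \subsetneq B_1 \subsetneq \cdots$ of codes of finite sets, whose union we call $Q$;
\item a $\Sigma_1(X)$ function $w$ from $Q$ to the ordinals below $\alpha$; and
\item a partial $\Sigma_1(X)$ function $C$ from $Q$ to codes of finite subsets of $Q$ such that $w(z) < w(x)$ whenever $z \in C(x)$.
\end{itemize}
A finite set $F \subseteq Q$ is \emph{closed} if $C(x) \subseteq F$ for every $x \in F$ at which $C$ is defined. Write $a \lhd b$ if there is a closed $F$ with $B_a \subseteq F \subseteq B_b$.
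\end{Definition}

Being closed is $\Pi_1(X)$, so the relation $\lhd$ is $\Delta_2$.

\begin{Lemma}\label{lem-close}
Assume $\wf^X(\omega^\alpha)$. In an $\alpha$-system, every finite subset of $Q$ is contained in a closed set. In particular, for every $a$ there is a $b$ with $a \lhd b$.
\end{Lemma}

\begin{proof}
Let $F_0 = P_0$ be the given finite set. Given finite sets $P_t \subseteq F_t$, search for an $x \in P_t$ at which $C$ is defined. If one is found, then let
\begin{align*}
F_{t+1} = F_t \cup C(x) \quad\text{and}\quad P_{t+1} = (P_t \setminus \{x\}) \cup (C(x) \setminus F_t).
\end{align*}
The ordinal $\bigns_{x \in P_t} \omega^{w(x)}$ is below $\omega^\alpha$. It decreases at each step because one summand is replaced by finitely many summands with smaller exponents. If every search succeeded, then by $\iso(X)$ we would have an infinite descending $\Delta_1(X)$ sequence. So there is a $t$ such that $C$ is undefined on all of $P_t$. Every $x \in F_t \setminus P_t$ satisfies $C(x) \subseteq F_t$, so $F_t$ is closed. By $\bso(X)$, it is contained in some $B_b$.
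\end{proof}

\begin{Lemma}\label{lem-room}
Assume $\wf^X(\omega^{\alpha \cdot \omega})$, and let $(a_i : i \in I)$ be a ladder. In an $\alpha$-system, $a_i \lhd a_{i+1}$ holds for cofinally many $i \in I$.
\end{Lemma}

\begin{proof}
Suppose that $a_i \lhd a_{i+1}$ fails for all $i \geq i_0$ in $I$, where $i_0 \in I$, and fix $c$ above $I$. Define an $(\alpha \cdot \omega)$-system on $[0,c] \times Q$ as follows. Its finite sets are the $[0,c] \times B_a$, and $w^*(k,x) = \alpha \cdot k + w(x)$. The set $C^*(k,x)$ is defined exactly when $C(x)$ is, and then
\begin{align*}
C^*(k,x) = (\{k\} \times C(x)) \cup (\{k-1\} \times B_b),
\end{align*}
where $b$ is least with $C(x) \subseteq B_b$, and the second term is omitted if $k = 0$. By Lemma~\ref{lem-close}, there is a closed $F^* \supseteq \{c\} \times B_{a_{i_0}}$. Each section $F_k = \{x : (k,x) \in F^*\}$ is closed in the original system.

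Let $\theta(m)$ say that $i_0 + m \in I$ and $B_{a_{i_0+m}} \subseteq F_{c-m}$. This is $\Delta_2$ because the inclusion implies that $a_{i_0+m} \leq |F^*|$. Clearly $\theta(0)$ holds. Assume $\theta(m)$, and let $i = i_0 + m$. The set $F_{c-m} \cap B_{a_{i+1}}$ contains $B_{a_i}$, so it is not closed. As $F_{c-m}$ is closed, there is an $x \in F_{c-m}$ with $C(x) \nsubseteq B_{a_{i+1}}$. Since $m < c$, the set $C^*(c-m,x)$ includes $\{c-m-1\} \times B_{a_{i+1}}$. Thus $\theta(m+1)$ holds. By $\Delta_2$ induction, $\theta(m)$ holds for all $m$, which is impossible because $I$ is bounded.
\end{proof}

\section{Low solutions that preserve well-foundedness}

This section is devoted to the following basis theorem. The model $M$ need not be countable.

\begin{Theorem}\label{thm-basis}
Suppose that
\begin{itemize}
\item $M \models \bst + \neg\ist$;
\item $X$ is low and $\wf^X(\omega^\omega)$ holds;
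\item $A_0$ and $A_1$ are $\Delta_2$ sets that partition $M$; and
\item $U$ is an infinite $\Delta_1(X)$ tree of binary strings.
\end{itemize}
Then there are a $v < 2$, an infinite $G \subseteq A_v$, and a path $P$ through $U$ such that $X \oplus G$ and $X \oplus P$ are low. If $\bme^X$ holds, then we may also require $\bme^{X \oplus G}$ and $\bme^{X \oplus P}$.
\end{Theorem}

Fix the objects in the hypothesis. The underlying combinatorics is that of Seetapun's theorem~\cite{SS} and of first jump control~\cite{CJS}, with a $\Pi_1$ class of partitions in place of a reservoir, as in the work of Liu~\cite{Liu}. Following~\cite{LPY}, we use natural sums to combine a block of well-foundedness requirements into one.

A \emph{requirement} is a pair $r = \la a, n \ra$. The \emph{$r$-rank} of a binary string $\sigma$, written $\rk_r(\sigma)$, is the natural sum of the following ordinals:
\begin{itemize}
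\item[(R1)] $0$ if $\sigma(y) = 1$ for some $y \geq a$, and $1$ otherwise;
\item[(R2)] for each $e < a$, $0$ if $\Phi_e^{X \oplus \sigma}(e)\da$, and $1$ otherwise;
\item[(R3)] for each $e < a$, the least ordinal among $\omega_n$ and those values $\Phi_e^{X \oplus \sigma}(k)$, for $k < |\sigma|$, that are ordinals.
\end{itemize}
The rank is a $\Delta_1(X)$ function of $r$ and $\sigma$, and $\rk_r(\sigma) < \omega_{n+1}$. No summand increases when $\sigma$ is extended. Hence $\sigma \subseteq \tau$ implies $\rk_r(\tau) \leq \rk_r(\sigma)$, and the ranks are equal only if every summand is unchanged.

For $s \geq |\sigma|$ and a finite $E \subseteq [|\sigma|, s)$, let $\sigma[E,s]$ be the extension of $\sigma$ of length $s$ whose new $1$'s are at the positions in $E$.

\begin{Definition}
A \emph{condition} $p$ of \emph{level} $j$ and \emph{length} $b$ consists of a sequence $\la r_0, \dots, r_{j-1} \ra$ of requirements, a string $\pi \in U$ of length $b$, and binary strings $\sigma_\rho^v$ of length $b$ for all $\rho \in 2^j$ and $v < 2$.
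\begin{itemize}
\item A \emph{continuation} of $p$ of length $s \geq b$ is a pair $(\pi', h)$, where $\pi \subseteq \pi' \in U$, $|\pi'| = s$, and $h \colon [b,s) \to 2^j$ is a finite function, such that for all $i < j$,
\begin{itemize}
\item[(C1)] $\rk_{r_i}(\pi') = \rk_{r_i}(\pi)$, and
\item[(C2)] $\rk_{r_i}(\sigma_\rho^{\rho(i)}[E,s]) = \rk_{r_i}(\sigma_\rho^{\rho(i)})$ for all $\rho \in 2^j$ and all finite $E \subseteq h^{-1}(\rho)$.
\end{itemize}
\item The condition $p$ is \emph{valid} if it has continuations of all lengths $s \geq b$, and $\sigma_\rho^v(y) = 1$ always implies $y \in A_v$.
\item A condition $q$ with strings $\hat\pi$ and $\hat\sigma_\eta^v$ \emph{extends} $p$ if its sequence of requirements extends that of $p$, if $\hat\pi \supseteq \pi$ and $\hat\sigma_\eta^v \supseteq \sigma_{\eta \rst j}^v$ for all $\eta$ and $v$, and if for all $i < j$ and all $\eta$,
\begin{align*}
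\rk_{r_i}(\hat\pi) = \rk_{r_i}(\pi) \quad\text{and}\quad \rk_{r_i}(\hat\sigma_\eta^{\eta(i)}) = \rk_{r_i}(\sigma_{\eta \rst j}^{\eta(i)}).
\end{align*}
\end{itemize}
\end{Definition}

One should think of $\rho$ as a list of outcomes. Under these outcomes, $\sigma_\rho^v$ is the part of the subset of $A_v$ built so far, $h^{-1}(\rho)$ is the reservoir, and the $r_i$-rank has been frozen on side $\rho(i)$. Extension is transitive, and validity is $\Delta_2$. By the monotonicity of ranks, the restriction of a continuation to a smaller length is again a continuation.

Given a condition $p$ of level $j$ and a requirement $r$, let $p * r$ be the extension of $p$ of level $j+1$ obtained by appending $r$, keeping $\pi$, and setting $\sigma_{\rho 0}^v = \sigma_{\rho 1}^v = \sigma_\rho^v$. Define the \emph{$r$-weight} of $p$ by
\begin{align*}
w_r(p) = \rk_r(\pi) \ns \bigns_{\rho \in 2^j,\, v < 2} \rk_r(\sigma_\rho^v).
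\end{align*}
If $r = \la a, n \ra$, then $w_r(p) < \omega_{n+1}$.

\begin{Lemma}\label{lem-step}
Let $p$ be a valid condition of length $b$, let $r$ be a requirement, and suppose that $p * r$ has no continuation of length $s$, where $s \geq b$. Then $p$ has a valid extension $q$ of the same level and of length $s$ with $w_r(q) < w_r(p)$.
\end{Lemma}

\begin{proof}
Let $j$ be the level of $p$. Some continuation $(\pi',h)$ of $p$ of length $s$ extends to continuations of all greater lengths. Otherwise $\bso(X)$ would give a length to which none of the finitely many continuations of length $s$ extends, and $p$ would not be valid.

For $y \in [b,s)$, let $h^+(y)$ be $h(y)$ followed by the $v$ such that $y \in A_v$. The function $h^+$ is finite because $A_0$ and $A_1$ are $\Delta_2$. The pair $(\pi',h^+)$ is not a continuation of $p * r$, but it satisfies (C1) and (C2) for all $i < j$. So one of the following holds.
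\begin{itemize}
\item[(a)] $\rk_r(\pi') < \rk_r(\pi)$.
\item[(b)] There are $\rho \in 2^j$, $v < 2$, and a finite $E \subseteq h^{-1}(\rho) \cap A_v$ with $\rk_r(\sigma_\rho^v[E,s]) < \rk_r(\sigma_\rho^v)$.
\end{itemize}
Form $q$ from $p$ as follows. Replace $\pi$ by $\pi'$. If (b) holds, then fix one witness $\rho$, $v$, $E$ and replace $\sigma_\rho^v$ by $\sigma_\rho^v[E,s]$. Pad all the remaining strings with $0$'s to length $s$. Thus each string $\sigma_\rho^v$ is replaced by $\sigma_\rho^v[E_\rho^v,s]$ for some $E_\rho^v \subseteq h^{-1}(\rho) \cap A_v$. By (C1) and (C2), $q$ extends $p$. No summand of the $r$-weight has increased and at least one has decreased, so $w_r(q) < w_r(p)$.

To see that $q$ is valid, let $t \geq s$, and let $(\pi'',h')$ be a continuation of $p$ of length $t$ that extends $(\pi',h)$. For finite $E' \subseteq (h')^{-1}(\rho) \cap [s,t)$, we have that
\begin{align*}
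\sigma_\rho^v[E_\rho^v,s][E',t] = \sigma_\rho^v[E_\rho^v \cup E',t] \quad\text{and}\quad E_\rho^v \cup E' \subseteq (h')^{-1}(\rho).
\end{align*}
It follows that $(\pi'', h' \rst [s,t))$ is a continuation of $q$.
\end{proof}

We now organize these extensions into systems. The \emph{size} of a condition is the maximum of its level, its length, and the numbers that occur in its requirements. Let $B_x$ be the finite set of all pairs $(p,a)$ such that $p$ is a condition of size at most $x$ and $a \leq x$. For every $n \in M$, define an $\omega_{n+1}$-system $S_n$ with these sets $B_x$ as follows. Given $(p,a)$, let $r = \la a, n \ra$, and let $w(p,a) = w_r(p)$. To compute $C(p,a)$, search for the least $s$, at least the length of $p$, such that $p * r$ has no continuation of length $s$. If there is one, then let $C(p,a)$ be the set of all $(q,a)$ such that $q$ is an extension of $p$ of the same level and of length $s$ with $w_r(q) < w_r(p)$. This definition does not mention $A_0$, $A_1$, or validity, so $C$ is $\Sigma_1(X)$. Write $\lhd_n$ for the relation $\lhd$ of $S_n$. It is $\Delta_2$ uniformly in $n$.

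\begin{Lemma}\label{lem-level}
Let $p$ be a valid condition of level $j$ and size at most $a$, and let $n \leq a < a'$ be such that $a \lhd_n a'$. Then $p$ has a valid extension of level $j+1$ and size at most $a'$ whose last requirement is $\la a, n \ra$.
\end{Lemma}

\begin{proof}
Let $r = \la a, n \ra$, and let $F$ be closed in $S_n$ with $B_a \subseteq F \subseteq B_{a'}$. Consider the valid extensions $q$ of $p$ of level $j$ such that $(q,a) \in F$. They form a bounded $\Delta_2$ set, hence a finite set, and $p$ is one of them. Choose such a $q$ of least $r$-weight. If $q * r$ were not valid, then $C(q,a)$ would be defined, and by Lemma~\ref{lem-step} it would contain a pair $(q',a)$ with $q'$ valid. As $F$ is closed, this would contradict the choice of $q$. So $q * r$ is valid. Its size is at most $a'$ because $(q,a) \in B_{a'}$ and $j + 1 \leq a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-basis}]
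The system $S_0$ is an $\omega$-system. By $\wf^X(\omega^\omega)$ and Lemma~\ref{lem-close}, the function that sends $a$ to the least $b$ with $a \lhd_0 b$ is total, and it is $\Delta_2$. By Lemma~\ref{lem-ladder}, fix a ladder $(a_i : i \in I)$ with $a_i \lhd_0 a_{i+1}$ for all $i \in I$. For $i \in I$, let $n_i$ be the greatest $n \leq i$ such that $a_i \lhd_n a_{i+1}$, and let $r_i = \la a_i, n_i \ra$.

Let $p_0$ be the condition of level $0$ and length $0$. It is valid because $U$ is infinite. Given a valid $p_i$ of level $i$ and size at most $a_i$, let $p_{i+1}$ be the least valid extension of $p_i$ of level $i+1$ and size at most $a_{i+1}$ whose last requirement is $r_i$. It exists by Lemma~\ref{lem-level}. For a fixed $j \in I$, the first $j$ steps involve only $\Delta_2$ properties of objects of size at most $a_j$. So by $\Delta_2$ induction they can be carried out, and they produce a finite sequence. Thus $p_i$ is defined for all $i \in I$, the map $i \mapsto p_i$ is $\Sigma_2$, and $p_j$ extends $p_i$ whenever $i \leq j$.

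From now on, for $j \in I$ and $\rho \in 2^j$, we write $\pi_j$ and $\sigma_\rho^v$ for the strings of $p_j$. Call $\rho \in 2^j$ \emph{good} if for every $i < j$, the string $\sigma_{\rho \rst (i+1)}^{\rho(i)}$ has a $1$ at some position $y \geq a_i$. Initial segments of good strings are good.

\begin{Claim}
For every $j \in I$ there is a good string of length $j$.
\end{Claim}

\begin{proof}[Proof of Claim]
Let $y = a_j$, which is at least the length of $p_j$. Take a continuation $(\pi',h)$ of $p_j$ of length $y+1$, and let $\rho = h(y)$. Fix $i < j$, and let $v = \rho(i)$. The strings
\begin{align*}
\sigma_{\rho \rst (i+1)}^v \subseteq \sigma_\rho^v \subseteq \sigma_\rho^v[\{y\},y+1]
\end{align*}
all have the same $r_i$-rank, the first two because $p_j$ extends $p_{i+1}$ and the last two by (C2). The summand (R1) is $0$ for the third string, so it is $0$ for the first.
\end{proof}

Fix $c$ above $I$. The next claim takes the place of saturation.

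\begin{Claim}
There is a $\rho \in 2^c$ such that $\rho \rst j$ is good for all $j \in I$.
\end{Claim}

\begin{proof}[Proof of Claim]
Otherwise, for every $\rho \in 2^c$ there are $j$ and $y$ such that $j \in I$, $a_j = y$, and $\rho \rst j$ is not good. This relation is $\Sigma_2$, so $\bst$ gives a bound on the required numbers $y$. Choose $j^* \in I$ with $a_{j^*}$ above this bound. Then every string of length $j^*$ has an initial segment that is not good, contrary to the previous claim.
\end{proof}

Fix such a $\rho$, and let $I_v = \{i \in I : \rho(i) = v\}$ for $v < 2$. At least one of these two sets is cofinal in $I$. Choose $v$ so that $I_v$ is cofinal.

If $\bme^X$ holds, then we choose $v$ with more care. Let $n$ be standard. Since $\omega^{\omega_{n+1} \cdot \omega} \leq \omega_{n+3}$, Lemma~\ref{lem-room} applies to $S_n$ and shows that $n_i \geq n$ for cofinally many $i \in I$. So for some $v < 2$, the set $\{i \in I_v : n_i \geq n\}$ is cofinal in $I$. One value of $v$ has this property for arbitrarily large standard $n$, and hence for all standard $n$. Choose that value.

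Let $\tau_j = \sigma_{\rho \rst j}^v$, let $G = \bigcup_{j \in I} \tau_j$, and let $P = \bigcup_{j \in I} \pi_j$. By goodness, the length of $p_{i+1}$ exceeds $a_i$ for all $i \in I$. So $G$ and $P$ are defined on all of $M$, their initial segments are finite, and $P$ is a path through $U$. By validity, $G \subseteq A_v$. By goodness again, $G$ has an element $y \geq a_i$ for every $i \in I_v$, so $G$ is infinite. The definition of extension gives
\begin{align}\label{eq-frozen}
\rk_{r_i}(\tau_j) = \rk_{r_i}(\tau_{i+1}) \quad\text{for all $i \in I_v$ and all $j \in I$ with $j > i$.}
\end{align}

\begin{Claim}
$X \oplus G$ is low.
\end{Claim}

\begin{proof}[Proof of Claim]
Given $e$, there is an $i \in I_v$ with $e < a_i$. For every such $i$, \eqref{eq-frozen} and (R2) show that $\Phi_e^{X \oplus G}(e)\da$ if and only if $\Phi_e^{X \oplus \tau_{i+1}}(e)\da$. Thus $(X \oplus G)'$ and its complement are both $\Sigma_2$, with $\rho$ as a parameter.
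\end{proof}

\begin{Claim}
If $\bme^X$ holds, then so does $\bme^{X \oplus G}$.
\end{Claim}

\begin{proof}[Proof of Claim]
Suppose that $n$ is standard and that $\Phi_e^{X \oplus G}$ is an infinite descending sequence of ordinals below $\omega_n$. Choose $i \in I_v$ with $e < a_i$ and $n_i \geq n$. By \eqref{eq-frozen}, the summand (R3) for $e$ in $\rk_{r_i}(\tau_j)$ has the same value $\beta$ for all $j > i$. Every value of $\Phi_e^{X \oplus G}$ is below $\omega_{n_i}$ and is computed from some $\tau_j$. Hence $\beta$ is the least value of $\Phi_e^{X \oplus G}$, which is absurd.
\end{proof}

Finally, \eqref{eq-frozen} holds for all $i \in I$ with $\pi_j$ in place of $\tau_j$. The proofs of the last two claims therefore apply to $P$ as well.
\end{proof}

\section{Stable colorings with no low homogeneous set}

We turn to the necessity of the hypotheses. All of our colorings are built from a single primitive recursive sequence $(R_t : t \in M)$ of finite sets, which comes from Jockusch's construction of a coloring with no infinite $\Delta_2$ homogeneous set~\cite{Jockusch}.

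Fix a primitive recursive relation $\delta$ such that every binary $\Sigma_2$ relation $\theta(e,E)$ has the form $\exists z \forall x\, \delta(d,e,E,z,x)$ for some index $d \in M$. Here $E$ ranges over codes of finite sets. Let $E_{e,t}$ be the first coordinate of the least pair $\la E, z \ra \leq t$ such that $(\forall x \leq t)\, \delta(e,e,E,z,x)$, and let $E_{e,t} = \emptyset$ if there is no such pair. If $d$ is an index of $\theta$ and $\exists E\, \theta(d,E)$, then by $\iso$ the sets $E_{d,t}$ are eventually equal to a fixed $E$ satisfying $\theta(d,E)$.

To define $R_t$, consider the numbers $e < t$ in increasing order. If $|E_{e,t}| = 2e+2$, then pick the two least elements of $E_{e,t}$ that have not yet been picked, and put the first of them into $R_t$. Nothing else is put into $R_t$. Thus $R_t$ is not constant on $E_{e,t}$ whenever $e < t$ and $|E_{e,t}| = 2e+2$.

\begin{Definition}
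Let $H$ be infinite, and let $v < 2$. A finite set $E$ is \emph{$(H,v)$-settled} if there is a $t$ such that $R_y(u) = v$ for all $u \in E$ and all $y \in H$ with $y \geq t$.
\end{Definition}

\begin{Lemma}\label{lem-settled}
If $H$ is infinite and low and $v < 2$, then there is an $r \geq 1$ such that no set of cardinality $r$ is $(H,v)$-settled.
\end{Lemma}

\begin{proof}
Let $\theta(e,E)$ say that $E$ is $(H,v)$-settled and $|E| = 2e+2$. This relation is $\Sigma_2(H)$ and hence $\Sigma_2$. Let $d$ be an index for it, and let $r = 2d+2$. If there were a settled set of cardinality $r$, then the sets $E_{d,t}$ would eventually equal one such set $E$. But then $R_y$ would be non-constant on $E$ for all large $y$, so $E$ would not be settled.
\end{proof}

We first prove the theorem of Downey et al.~\cite{DHLS} from $\ist$. The proof displays our coding in its simplest form.

\begin{Proposition}\label{prop-ist}
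If $M \models \ist$, then some stable $\Delta_1$ coloring has no infinite low homogeneous set.
\end{Proposition}

\begin{proof}
For $y < t$, let $m(y,t)$ be the least $u < y$ in $K_t \setminus K_y$, or $y$ if there is none. Let $f(y,t) = R_y(m(y,t))$. The number $m(y,t)$ is non-increasing in $t$, so $f$ is stable. Suppose that $H$ is infinite, low, and homogeneous with color $v$.

The statement that there is an $(H,v)$-settled set of cardinality $r$ is $\Sigma_2$, and the union of two settled sets is settled. So if there were arbitrarily large $u$ with $\{u\}$ settled, then $\ist$ would give settled sets of all cardinalities, contrary to Lemma~\ref{lem-settled}. Fix $u_0$ such that for every $u \geq u_0$ there are arbitrarily large $y \in H$ with $R_y(u) \neq v$.

Call a binary string $\kappa \supseteq K \rst u_0$ \emph{certified} if for every $u$ with $u_0 \leq u < |\kappa|$ there is a $y \in H$ such that $y > u$, $K_y \rst (u+1) \subseteq \kappa$, and $R_y(u) \neq v$. This property is $\Sigma_1(H)$, and every initial segment of $K$ of length at least $u_0$ is certified. Conversely, suppose that $\kappa$ is certified and that $u$ is least with $\kappa(u) \neq K(u)$. Let $y$ be the witness for $u$. Then $u$ is the least element of $K \setminus K_y$, so $f(y,t) = R_y(u) \neq v$ for all large $t \in H$, contrary to homogeneity. Thus only initial segments of $K$ are certified, and $K$ is $\Delta_1(H)$. This contradicts Lemma~\ref{lem-low}.
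\end{proof}

The next lemma replaces the approximation to $K$ by a descending sequence. Let $L$ be a linear order, and let $(\beta_t : t \in M)$ be a strictly descending sequence in $\omega^L$. For $y < t$, the sequence $\beta_y$ is not an initial segment of $\beta_t$. Let $\tau(y,t)$ be the shortest initial segment of $\beta_y$ that is not an initial segment of $\beta_t$. Identifying sequences with their codes, define
\begin{align*}
f_\beta(y,t) = R_y(\tau(y,t)).
\end{align*}

\begin{Lemma}[$\rca$]\label{lem-descent}
The coloring $f_\beta$ is stable. If $H$ is an infinite homogeneous set for $f_\beta$ with color $v$, and $r \geq 1$ is such that $\omega^L_r$ is well-founded, then some set of cardinality $r$ is $(H,v)$-settled.
\end{Lemma}

\begin{proof}
The extensions of a given sequence form an interval of $\omega^L$. Hence an initial segment of $\beta_y$ that is not an initial segment of $\beta_t$, where $t > y$, is not an initial segment of any later term. So $|\tau(y,t)|$ is non-increasing in $t$, and $f_\beta$ is stable.

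Call the last entry of a non-empty sequence its \emph{label}. For $t \in H$, let $N_t$ be the set of non-empty $\eta \subseteq \beta_t$ such that
\begin{align*}
R_x(\eta) = v \quad\text{for all $x \in H$ with $x \leq t$ and $\eta \subseteq \beta_x$.}
\end{align*}
Let $\gamma_t$ list the labels of the members of $N_t$, taken in order of length. It is a subsequence of $\beta_t$, so it belongs to $\omega^L$. For $\lambda \in L$, let $N_t^{\lambda}$ be the set of members of $N_t$ whose labels are at least $\lambda$.

\begin{Claim}
Let $y < t$ be consecutive elements of $H$, and let $\lambda$ be the label of $\tau(y,t)$. Then $N_t^\lambda \subsetneq N_y^\lambda$.
\end{Claim}

\begin{proof}[Proof of Claim]
Let $\tau = \tau(y,t)$. Suppose that $x \in H$, $x \leq y$, and $\tau \subseteq \beta_x$. The proper initial segments of $\tau$ are initial segments of $\beta_t$, and $\tau$ is not, so $\tau(x,t) = \tau$. Therefore $R_x(\tau) = f_\beta(x,t) = v$. This shows that $\tau \in N_y^\lambda$. Clearly $\tau \notin N_t$.

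Now let $\eta \in N_t^\lambda$. If $\beta_t$ has an entry at position $|\tau|-1$, then this is the first position at which it differs from $\beta_y$. Since $\beta_t < \beta_y$, that entry and all later ones are below $\lambda$. So $|\eta| < |\tau|$, and hence $\eta \subseteq \beta_y$. The condition for $\eta \in N_t$ then implies the condition for $\eta \in N_y$.
\end{proof}

With $y$, $t$, and $\lambda$ as in the claim, let $k = |N_t^\lambda|$. The first $k$ entries of $\gamma_t$ form a subsequence of the non-increasing sequence $\gamma_y$, so $\gamma_t(i) \leq \gamma_y(i)$ for all $i < k$. Furthermore, $\gamma_y(k)$ is defined and at least $\lambda$, while $\gamma_t(k)$ is undefined or below $\lambda$. Consequently
\begin{align}\label{eq-drop}
\gamma_t < \gamma_y \quad\text{and}\quad \gamma_t \rst (k+1) \neq \gamma_y \rst (k+1),
\end{align}
where $\gamma \rst m$ means $\gamma$ if $|\gamma| \leq m$.

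It follows that $(\gamma_t \rst r : t \in H)$ is a non-increasing sequence in $\omega^L_r$. By well-foundedness, it is constant from some $t_0$ on. Let $y < t$ be consecutive elements of $H$ with $y \geq t_0$, and let $\lambda$ and $k$ be as above. By \eqref{eq-drop}, $k \geq r$. So $\gamma_y$ has more than $r$ entries, and $\mu = \gamma_y(r-1)$ is at least $\lambda$. By the claim, $N_t^\mu \subseteq N_y^\mu$.

The element $\mu$ does not depend on $y$. Thus the finite sets $N_y^\mu$, for $y \in H$ with $y \geq t_0$, form a non-increasing sequence, and each of them has at least $r$ elements. By the $\Sigma_1$ least number principle applied to their cardinalities, they are eventually equal to a fixed set $N$. For $\eta \in N$ and all large $y \in H$, we have that $\eta \in N_y$ and therefore that $R_y(\eta) = v$. So any $r$ elements of $N$ form an $(H,v)$-settled set.
\end{proof}

\begin{Theorem}\label{thm-wo}
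The theory $\rca + \srt + \low$ proves the following statements.
\begin{itemize}
\item[(i)] For every linear order $L$, if $\omega^L_r$ is well-founded for every $r$, then $\omega^L$ is well-founded.
\item[(ii)] The ordinals below $\omega_n$ are well-founded, for each standard $n$.
\end{itemize}
\end{Theorem}

\begin{proof}
Work in a model of the theory. Its first-order part satisfies $\bst$. For (i), suppose that $(\beta_t)$ descends in $\omega^L$. By $\srt$, the coloring $f_\beta$ has an infinite homogeneous set $H$, with color $v$ say, and $H$ is low. Let $r$ be as in Lemma~\ref{lem-settled}. By Lemma~\ref{lem-descent}, $\omega^L_r$ is not well-founded.

For (ii), we show by induction on the standard number $n$ that $\omega^{\omega_n \cdot \omega}$ is well-founded. A descending sequence below $\omega^\omega$ is a descending sequence in $\omega^L$ for a finite $L$. In this case each $\omega^L_r$ is finite, so (i) gives the case $n = 0$. Now assume that $\omega^{\omega_n \cdot \omega}$ is well-founded. Let $\alpha = \omega_{n+1} \cdot \omega = \omega^{\omega_n + 1}$, and let $L$ consist of the ordinals below $\alpha$. For every $r$, the map
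\begin{align*}
\la \xi_0, \dots, \xi_{k-1} \ra \mapsto \alpha^{r-1} \cdot (1 + \xi_0) + \dots + \alpha^{r-k} \cdot (1 + \xi_{k-1})
\end{align*}
embeds $\omega^L_r$ into the ordinals below $\alpha^r = \omega^{(\omega_n + 1) \cdot r} < \omega^{\omega_n \cdot \omega}$. So every $\omega^L_r$ is well-founded, and by (i) so is $\omega^\alpha = \omega^{\omega_{n+1} \cdot \omega}$.
\end{proof}

Statement (i) should be compared with the theorem of Girard and Hirst that the well-foundedness of $\omega^L$ for all well-founded $L$ is equivalent to arithmetical comprehension (see~\cite{Hirst}). The hypothesis in (i) is stronger, which allows (i) to hold in a model that omits $K$.

We can now prove the main results.

\begin{Theorem}\label{thm-main}
The following are equivalent for a countable model $M$ of $\bst$.
\begin{itemize}
\item[(i)] $M$ is the first-order part of a model of $\wkl + \srt + \low$.
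\item[(ii)] $M$ is the first-order part of a model of $\rca + \srt + \low$.
\item[(iii)] $M \models \neg\ist + \bme$.
\end{itemize}
\end{Theorem}

\begin{proof}
Clearly (i) implies (ii). By Proposition~\ref{prop-ist} and Theorem~\ref{thm-wo}, (ii) implies (iii).

Assume (iii). We define low sets $X_k$ satisfying $\bme^{X_k}$ for standard $k$, beginning with $X_0 = \emptyset$. At step $k$ we attend to either a stable coloring or an infinite binary tree in $\Delta_1(X_k)$. For a coloring, apply Theorem~\ref{thm-basis} to $X_k$, to the partition given by Lemma~\ref{lem-limit}, and to the full binary tree, and let $X_{k+1} = X_k \oplus G$. By Lemma~\ref{lem-limit}, $\Delta_1(X_{k+1})$ contains an infinite homogeneous set. For a tree, apply Theorem~\ref{thm-basis} to $X_k$, to the partition $A_0 = M$, $A_1 = \emptyset$, and to that tree, and let $X_{k+1} = X_k \oplus P$.

As $M$ is countable, we can arrange that every stable coloring and every infinite binary tree in $\mathcal S = \bigcup_k \Delta_1(X_k)$ receives attention. By Lemma~\ref{lem-low}, $(M, \mathcal S)$ satisfies $\rca + \low$, and by construction it satisfies weak K\"onig's lemma and $\srt$.
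\end{proof}

\begin{Theorem}\label{thm-single}
The following are equivalent for every model $M$ of $\bst$.
\begin{itemize}
\item[(i)] Every $\Delta_2$ set has an infinite low subset in it or in its complement.
\item[(ii)] Every stable $\Delta_1$ coloring has an infinite low homogeneous set.
\item[(iii)] $M \models \neg\ist + \wf(\omega^\omega)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm-basis} with $X = \emptyset$ shows that (iii) implies (i), and Lemma~\ref{lem-limit} shows that (i) implies (ii). Assume (ii). Then $\ist$ fails by Proposition~\ref{prop-ist}. If $\wf(\omega^\omega)$ fails, then there is a descending $\Delta_1$ sequence $(\beta_t)$ in $\omega^L$ for some finite $L$. The coloring $f_\beta$ is stable and $\Delta_1$, so it has an infinite low homogeneous set $H$. Every $\omega^L_r$ is finite, so Lemma~\ref{lem-descent}, applied in $(M, \Delta_1(H))$, contradicts Lemma~\ref{lem-settled}.
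\end{proof}

\section{Consequences for inductive strength and definability}

Low sets are $\Delta_2$, so the theorem of Downey et al., which is the negation of Theorem~\ref{thm-single}(i), is a first-order sentence. Theorem~\ref{thm-single} determines its strength.

\begin{Corollary}
Over $\bst$, the existence of a $\Delta_2$ set with no infinite low subset in it or in its complement is equivalent to $\ist \vee \neg\wf(\omega^\omega)$.
\end{Corollary}

In particular, the statement is equivalent to $\ist$ over $\bst + \wf(\omega^\omega)$. It does not imply $\ist$ over $\bst$, because $\ist$ proves $\wf(\omega^\omega)$ and $\bst$ does not (see~\cite{KY}).

\begin{Corollary}
The theories $\rca + \srt + \low$ and $\wkl + \srt + \low$ both have first-order part $\bst + \neg\ist + \bme$. They prove exactly the same $\Pi_3$ sentences as $\pa$.
\end{Corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm-main} and the completeness theorem. By Theorem~\ref{thm-KY}, both theories prove the $\Pi_3$ theorems of $\pa$.

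For the converse, let $N$ be a countable non-standard model of $\pa$ satisfying $\psi(x)$ for some $x \in N$, where $\psi$ is $\Pi_2$. We use a standard cut construction to find a model of $\bst + \neg\ist + \bme + \psi(x)$. By Gentzen's theorem that $\pa \vdash \wf(\omega_n)$ for each standard $n$, and by overspill, $N \models \wf(\omega_m)$ for some non-standard $m$. Write $\wf(\omega_m)$ as $\forall e \exists k\, \varphi(e,k)$, where $\varphi(e,k)$ is the $\Pi_1$ formula denying that $\Phi_e(k+1)\da < \Phi_e(k)\da < \omega_m$. In $N$, let $a_0 = \max\{x,m\}$, and let $a_{i+1}$ be the least $y > 2^{a_i}$ such that for all $e \leq a_i$,
\begin{align*}
(e \in K \rightarrow e \in K_y) \wedge (\exists k < y)\, \varphi(e,k).
\end{align*}
Let $M$ be the initial segment of $N$ in which the $a_i$ with standard $i$ are cofinal. It is a proper $\Sigma_1$-elementary initial segment, so it satisfies $\psi(x)$, and by construction it satisfies $\wf(\omega_m)$. It satisfies $\Pi_1$ bounding and hence $\bst$, because for an instance with parameters in $M$, every element of $N \setminus M$ is a bound in $N$, and so the least bound lies in $M$. The recursion step is built from $\Sigma_1$ formulas by connectives and bounded quantifiers. It is therefore absolute between $M$ and $N$, and it is $\Delta_2$ in $M$. The numbers $i$ for which $M$ contains the sequence $\la a_0, \dots, a_i \ra$ are exactly the standard ones, so $\ist$ fails in $M$.
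\end{proof}

Our results also settle the definability problem of Chong and Wong in the case of $\srt$. We use the following theorem.

\begin{Theorem}[Chong and Wong {\cite[Theorems~3.1 and~4.2]{CW}}]\label{thm-CW}
Let $M \models \bst + \neg\ist$. If $G \subseteq M$ is definable in $M$ and $(M,G) \models \bst(G)$, then $G$ is low.
\end{Theorem}

\begin{Corollary}
Let $M \models \bst + \neg\ist$.
\begin{itemize}
\item Every stable $\Delta_1$ coloring has a definable infinite homogeneous set $H$ with $(M,H) \models \bst(H)$ if and only if $M \models \wf(\omega^\omega)$.
\item If $M$ is countable, then $M$ expands to a model of $\rca + \srt$ all of whose sets are definable in $M$ if and only if $M \models \bme$.
\end{itemize}
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm-CW} and Lemma~\ref{lem-low}, the definable sets that preserve $\bst$ are exactly the low sets. Every set in a model of $\rca + \srt$ preserves $\bst$~\cite{CJS}. Now apply Theorems~\ref{thm-single} and~\ref{thm-main}.
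\end{proof}

Countability enters Theorem~\ref{thm-main} only when the instances are listed. The implication from (ii) to (iii) holds for all models, and so does each step of the construction.

\begin{Question}
Does every uncountable model of $\bst + \neg\ist + \bme$ expand to a model of $\rca + \srt + \low$?
\end{Question}

If $\omega^\omega$ is ill-founded, then Lemma~\ref{lem-descent} shows that $\srt$ provides an infinite set along which arbitrarily many coordinates of $(R_t)$ converge. The proof of that lemma works for any sequence of sets in place of $(R_t)$, so its conclusion is a weak form of cohesiveness.

\begin{Question}
Does $\rca + \srt + \neg\wf(\omega^\omega)$ prove $\coh$?
\end{Question}

\end{document}
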